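\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array,enumitem}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\kb}{\bar k}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Semigroup completions of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symplectic, orthogonal and unitary groups are dense in projective varieties
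on which their multiplication extends to a semigroup law. We determine all
connected semisimple groups with this property, over any infinite perfect
field. An isotropic absolutely simple group has it if and only if its
relative root system is of type $A_1$, $B$, $C$, $BC$ or $G_2$ and the group
does not come from a quadratic form of even dimension and Witt index at
least three. In particular $G_2$, $E_{6(-14)}$ and $E_{7(-25)}$ have
semigroup completions, and the complex groups $F_4$, $E_6$, $E_7$, $E_8$ have
none. We construct canonical completions, on which the law is unique, and
show that every semigroup completion maps homomorphically to one of them.
\end{abstract}

\maketitle

\section*{Introduction: Which groups have a semigroup hull?}

Composition of Lagrangian relations extends the law of a symplectic,
orthogonal or unitary group to a projective variety in which the group is
dense. Bertram and Kinyon (\cite{BK10}, Chapter 5) obtain these
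``semigroup hulls'' uniformly from associative algebras with involution.
Their result raises two questions:
\begin{enumerate}
\item Which simple groups have a semigroup hull? Is an associative algebra
really needed, or can an exceptional group have one?
\item In what sense is the hull intrinsic to the group?
\end{enumerate}
We answer both. Existence is decided by the opposition involutions of the
Dynkin diagram and its subdiagrams, and the dividing line cuts through both
the classical and the exceptional groups.

\subsection{Completions and products}
Let $G$ be a linear algebraic group over an infinite perfect field $k$. A
\emph{completion} of $G$ is a complete $k$-variety $X$ containing $G$ as a
dense open subset, such that left and right translations extend to an
algebraic action of $G\times G$. We do not assume that $X$ is normal or
projective. A \emph{product} on $X$ is a map of sets
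$X(k)\times X(k)\to X(k)$ which is given by the action when one factor lies
in $G(k)$, and which satisfies
\[
(xy)z=x(yz)\quad\text{whenever one of $x,y,z$ lies in $G(k)$.}
\]
A \emph{semigroup completion} is a completion with an associative product.
As in \cite{BK10}, no continuity is required of the product.

Density is what gives the problem its content. Without it, any
$G\subset\mathrm{GL}(V)$ can be completed by adjoining all linear relations
in $V$ that are not graphs of invertible operators. For the general linear
group this is the hull used in \cite{BK10}.

\subsection{The classification}
Our main result (Theorems \ref{criterion} and \ref{classification}) is the
following.

\smallskip
{\it A connected semisimple group has a semigroup completion if and only if
each of its $k$-simple factors has one. An isotropic absolutely simple group
has one if and only if its relative root system is of type $A_1$, $B_r$,
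$C_r$, $BC_r$ or $G_2$, and it is not centrally isogenous to the group
$\SO(q)$ of a quadratic form of even dimension and Witt index at least $3$.
A group without semigroup completion has no completion carrying a product,
associative or not.}
\smallskip

Anisotropic groups have semigroup completions for the trivial reason that
the boundary has no rational points. For connected algebraic groups over
$\C$ and $\R$, up to isogeny and leaving out compact groups, the theorem
reads as follows.

\medskip
\noindent
{\small
\begin{tabular}{lll}
family & semigroup completion & no product on any completion\\ \hline
complex classical & $\Sp_{2n}$, $\SO_{2n+1}$
  & $\SL_n$, $\SO_{2n}$ ($n\ge3$)\\
complex exceptional & $G_2$ & $F_4$, $E_6$, $E_7$, $E_8$\\
real orthogonal & $\SO(p,q)$, $p+q$ odd or $\min(p,q)\le2$
  & the other $\SO(p,q)$\\
other real classical & $\Sp_{2n}(\R)$, $\SU(p,q)$, $\Sp(p,q)$, $\SO^*(2n)$
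  & $\SL_n(\R)$, $\SL_n(\mathbb H)$ ($n\ge3$)\\
real exceptional & $G_{2(2)}$, $F_{4(-20)}$, $E_{6(-14)}$, $E_{7(-25)}$
  & the other eight forms
\end{tabular}}

\medskip\noindent
In particular every simple group of Hermitian type has a semigroup
completion. Over suitable fields, so do the forms of $E_8$ of relative rank
two. The table also shows that the second component of $\mathrm O_{2n}$ is
indispensable in \cite{BK10}. Over an algebraically closed field we
determine when extra components help: they do for $\SO_{2n}$ and $\SL_3$,
and for no other type (Theorem \ref{disconnected}).

\subsection{The canonical law}
The stabilizer of a point $x\in X$ is a relation on $G$,
\[
R_x=\{(g,h)\in G\times G\mid gx=xh\}.
\]
If $gx=xh$ and $hy=yh'$, then $g(xy)=(xy)h'$. So a product $xy$ has to be a
fixed point of the composite relation $R_x\circ R_y$. The negative results
come from showing that such fixed points do not exist.

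For the remaining groups we take the closure $X_O$ of the adjoint group in
$\PP(\End\,V)$, for a suitable simple module $V$, and prove that
$R_x\circ R_y$ has \emph{exactly one} fixed point there. This defines a
product, shows that it is the only one, and makes it associative (Theorem
\ref{existence}). It is the product of operators whenever the latter is not
zero.

The same uniqueness answers question (2). Every completion with a product
maps homomorphically to some $X_O$ (Theorem \ref{universal}). For instance,
every semigroup completion of $\Sp_{2n}(\C)$, $n\ge3$, maps onto the
semigroup of Lagrangian relations taken up to sign.

\subsection{Contents}
Chapter 1 describes the relations $R_x$ and their composition. Chapter 2
derives the obstruction, and Chapter 3 constructs the canonical completions.
The classification is carried out in Chapter 4 for connected groups and in
Chapter 5 for disconnected ones. Chapter 6 contains examples and comments
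on continuity.

\subsection{Related work}
The closest earlier results are those of \cite{BK10} and Neretin's
categories of linear relations \cite{Ne96}. Both give existence for
classical groups. To our knowledge, the exceptional semigroups, the
non-existence theorems and the universal property are new.

Other theories of semigroups containing a group impose continuity, and then
the answers are different. A complete irreducible monoid whose product is a
morphism is an abelian variety (see \cite{Br12}). Reductive monoids
\cite{Re05} and Neretin's semigroup of hinges \cite{Ne00} keep a continuous
product by allowing it to be zero. A separately continuous semigroup
compactification of a connected non-compact simple Lie group with finite
center adds only one point (Veech \cite{Ve79}).

Several of our tools are known. Orbits in group completions are described
in \cite{DP83} and \cite{Tim03}, and the combinatorics of $X_O$ goes back to
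Satake \cite{Sa60}. Lemmas \ref{structure} and \ref{points} are versions of
this theory, proved here in the generality we need. Formula
\eqref{janus} lifts Tits' projection of faces \cite{Ti74}, in the two-sided
form called the Janus monoid in \cite{AM17}. The Lie algebras of the groups
in that formula occur in \cite{EL06}. The wall-crossing in Lemma
\ref{fixed} is the technique of Howlett \cite{Ho80} and Deodhar
\cite{De82}. For projectivities between residues of buildings, which give
the geometric meaning of that lemma, see \cite{BSV24}.

\begin{notation}
Varieties are reduced and are identified with their points over an
algebraic closure $\kb$. Since $k$ is infinite and perfect, closed
Galois-stable subvarieties are defined over $k$, and $k$-points are dense
in connected linear $k$-groups (\cite{Bo91}, 18.3). Simple groups may have
a finite center. Except in Chapter 5, $G$ is connected and semisimple.

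Fix a maximal split torus $S$, a maximal $k$-torus $T\supset S$, and a Borel
subgroup $B\supset T$ contained in a minimal parabolic $k$-subgroup. Let
$\Delta$ be the Dynkin diagram, numbered as in Bourbaki. For
$J\subset\Delta$ we have the opposite standard parabolic subgroups
$P_J=L_JU_J$ and $P_J^-=L_JU_J^-$. The derived group of $L_J$ is $G_J$, its
adjoint group is $\overline G_J$, and the longest element of its Weyl group
is $w_J$. The \emph{opposition involution} of $J$ is $\iota_J=-w_J|_J$, and
$\iota=\iota_\Delta$. For connected $J$, it is non-trivial exactly in types
$A_n$ ($n\ge2$), $D_n$ ($n$ odd) and $E_6$.

We call $J$ \emph{rational} if $P_J$ is defined over $k$. There is a
smallest rational set $\Delta_0$. The Galois orbits in
$\Delta\setminus\Delta_0$ are the \emph{distinguished orbits} of the Tits
index \cite{Ti66}. They correspond to the relative simple roots, and the
rational sets are the unions of $\Delta_0$ with some of them.

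For $\lambda\in X_*(T)$, let $P_\lambda=L_\lambda U_\lambda$ be the parabolic
subgroup whose roots are those with $\langle\alpha,\lambda\rangle\ge0$. It
is conjugate to a unique $P_{J(\lambda)}$. We use the following standard
facts (\cite{BT65}, \S4; \cite{Bo91}, \S\S14, 20, 21).
\begin{enumerate}[label=(P\arabic*)]
\item If a parabolic subgroup $P'$ contains the unipotent radical of a
parabolic subgroup $P$, then $P\cap P'$ contains a Borel subgroup.
\item Two parabolic $k$-subgroups contain a common $G(k)$-conjugate of $S$.
Those containing $S$ are the $P_\lambda$ with $\lambda\in X_*(S)$.
\item $P_\lambda\cap P_\mu=(U_\lambda\cap U_\mu)(U_\lambda\cap L_\mu)
(L_\lambda\cap U_\mu)(L_\lambda\cap L_\mu)$.
\end{enumerate}
Relations are composed by
$R\circ R'=\{(g,g')\mid\exists h:(g,h)\in R,\ (h,g')\in R'\}$. A subgroup of
$G\times G$ \emph{fixes} $x$ if it is contained in $R_x$.
\end{notation}

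\section{Boundary points as relations}

\subsection{Stabilizers}
Let $X$ be a completion of $G$. For $\lambda\in X_*(T)$ put
\[
e_\lambda=\lim_{t\to\infty}\lambda(t)\in X .
\]
This is a $k$-point if $\lambda\in X_*(S)$.

\begin{lemma}\label{structure}
Every point of $X$ has the form $geh$, with $g,h\in G$ and $e=e_\lambda$ for
a dominant $\lambda$. For such an $e$ there is a set $J\supset J(\lambda)$,
partitioned into two unions of connected components $A$ and $I$, with the
following properties.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $U_JG_I$ fixes $e$ on the left, $U_J^-G_I$ fixes $e$ on the right, and
$L_J$ commutes with $e$.
\item If $\pi:P_J\to\overline G_A$ and $\pi^-:P_J^-\to\overline G_A$ are the
projections, then
\begin{equation}\label{stab}
R_e\subset\{(p,q)\in P_J\times P_J^-\mid\pi(p)=\pi^-(q)\}.
\end{equation}
\item If $J=\Delta$, then $e=1$ and $I=\emptyset$.
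\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $X$ is the specialization of a point of $G(\kb((t)))$. By
Iwahori's theorem (\cite{MFK94}, Ch.\ 2, \S1), this group is the union of
the sets $G(\kb[[t]])\lambda(t\inv)G(\kb[[t]])$ with $\lambda$ dominant. This
proves the first assertion.

Assume first that $X$ is normal. By Sumihiro's theorem \cite{Su74}, an
invariant open neighborhood of $e$ embeds equivariantly in $\PP(E)$, where
$E$ is a module for $\widetilde G\times\widetilde G$ and $\widetilde G$ is
the simply connected cover. The neighborhood contains $G$. As $\widetilde G$
has no characters, a vector $v$ representing $1$ satisfies $gv=vg$ for all
$g$. We may assume that the vectors $gv$ span $E$. Then $E$ is the quotient
of the group algebra of $\widetilde G$ by a two-sided ideal. Letting this
algebra act on itself, we embed the neighborhood in $\PP(\End\,V)$, for a
$\widetilde G$-module $V$ with finite kernel, with $1$ going to the identity.

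Let $F$ be the set of weights of $V$ on which $\lambda$ is maximal. Then $e$
is the projection onto the sum $V_\lambda$ of their weight spaces, along the
sum $V'$ of the other weight spaces. The stabilizers of $V_\lambda$ and $V'$
contain $P_\lambda$ and $P_{-\lambda}$. So they are $P_J$ and $P_J^-$, where
\[
J=\{\alpha\in\Delta\mid s_\alpha F=F\}.
\]
A pair $(p,q)$ fixes $e$ if and only if it lies in $P_J\times P_J^-$ and
$p,q$ induce proportional operators on $V_\lambda\cong V/V'$. The groups
$U_J\subset U_\lambda$ and $U_J^-\subset U_{-\lambda}$ induce the identity.
Let $I$ be the union of the components of $J$ whose groups act trivially on
$V_\lambda$, and let $A=J\setminus I$. Then i) holds. If $l\in L_J$ acts on
$V_\lambda$ by a scalar, its commutators with $G_A$ form a connected subset
of a finite kernel, so $\pi(l)=1$. This gives ii). If $J=\Delta$, then $F$
is stable under the Weyl group and has sum zero. So has the set of all
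weights. Hence $\lambda$ vanishes on all weights, and $\lambda=0$. This
gives iii).

In general, let $\tilde e$ be the limit of $\lambda$ in the normalization of
$X$, and use the sets $J,A,I$ of $\tilde e$. Then i) and iii) pass to $e$.
The group $R_{\tilde e}$ has finite index in $R_e$, so $R_e$ normalizes
$R_{\tilde e}^0$. The latter projects onto $P_J$ and onto $P_J^-$, and its
image in $\overline G_A\times\overline G_A$ is the diagonal. These three
groups are their own normalizers, whence ii).
\end{proof}

For $x=geh$ as in the lemma, put
\[
P(x)=gP_Jg\inv,\quad Q(x)=h\inv P_J^-h,\quad
N(x)=gU_JG_Ig\inv,\quad N'(x)=h\inv U_J^-G_Ih .
\]
The groups $P(x)$ and $Q(x)$ are the two projections of $R_x$. Since
$\ker\pi/U_JG_I$ is diagonalizable, $N(x)$ is generated by the connected
unipotent subgroups fixing $x$ on the left. The same holds for $N'(x)$ on
the right. So these groups depend only on $x$, and so do the sets $J,A,I$,
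which we denote by $J(x),A(x),I(x)$. If $x\in X(k)$, then $R_x$, $P(x)$ and
$Q(x)$ are defined over $k$, and $J(x)$ is rational. By i), a point $x$ of
the orbit of $e$ satisfies
\begin{equation}\label{normalform}
P(x)=P_J,\quad Q(x)=h\inv P_J^-h\quad\Longrightarrow\quad x\in L_J\,e\,h .
\end{equation}

\subsection{Parabolic correspondences}
\begin{definition}
For $\lambda,\mu\in X_*(T)$ with $L_\lambda=L_\mu$, let
\[
H_{\lambda,\mu}=\{(ul,vl)\mid u\in U_\lambda,\ v\in U_{-\mu},\
l\in L_\lambda\}.
\]
A \emph{parabolic correspondence} is a conjugate of such a group in
$G\times G$.
\end{definition}

These groups are connected. Passing to the limit in
$u\lambda(t)=\lambda(t)\cdot\lambda(t)\inv u\lambda(t)$, and in the analogous
identity on the right, shows that $H_{\lambda,\lambda}$ fixes $e_\lambda$.
Thus every $R_x$ contains a parabolic correspondence.

If $H_{\lambda,\mu}$ fixes $x$ and $\lambda$ is dominant, then
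$P_\lambda\subset P(x)$ and $U_\lambda\subset N(x)$. Therefore
\begin{equation}\label{sandwich}
P(x)=P_{J(x)},\qquad Q(x)\supset P_{-\mu},\qquad
A(x)\subset J(\lambda)\subset J(x).
\end{equation}
In particular, the components of $A(x)$ are components of $J(\lambda)$.

\begin{lemma}\label{composition}
The composite of two parabolic correspondences is a parabolic
correspondence. For all large integers $m$,
\begin{equation}\label{janus}
H_{\lambda,\mu}\circ H_{\lambda',\mu'}=H_{m\lambda+\lambda',\,m\mu'+\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=L_\lambda$ and $L'=L_{\lambda'}$. The middle element in the composite
runs through $P_{-\mu}\cap P_{\lambda'}$. By (P3) it has the form $abcl$,
with $a\in U_{-\mu}\cap U_{\lambda'}$, $b\in U_{-\mu}\cap L'$,
$c\in L\cap U_{\lambda'}$ and $l\in L\cap L'$. Its projections to $L$ and
$L'$ are $cl$ and $bl$. So the composite consists of the pairs $(ucl,vbl)$
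with $u\in U_\lambda$ and $v\in U_{-\mu'}$. This is \eqref{janus}, because
\[
U_{m\lambda+\lambda'}=U_\lambda(L\cap U_{\lambda'}),\qquad
U_{-m\mu'-\mu}=U_{-\mu'}(L'\cap U_{-\mu}),
\]
and both cocharacters have centralizer $L\cap L'$.

Write $[g]=\{(ghg\inv,h)\mid h\in G\}$. The conjugates of a subgroup $H$ are
the groups $[g]\circ H\circ[g']$, so it remains to consider
$H_{\lambda,\mu}\circ[g]\circ H_{\lambda',\mu'}$. By the Bruhat
decomposition, $g=pnp'$ with $p\in P_{-\mu}$, $n\in N_G(T)$ and
$p'\in P_{\lambda'}$. If $l,l'$ are the Levi components of $p,p'$, then
\begin{gather*}
H_{\lambda,\mu}\circ[p]=[l]\circ H_{\lambda,\mu},\qquad
[p']\circ H_{\lambda',\mu'}=H_{\lambda',\mu'}\circ[l'],\\
[n]\circ H_{\lambda',\mu'}=H_{n\lambda',n\mu'}\circ[n].
\end{gather*}
This reduces the first assertion to \eqref{janus}.
\end{proof}

\begin{lemma}\label{monotone}
Assume that $X$ carries a product, and let $x,y\in X(k)$. Then the identity
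component $(R_x\circ R_y)^0$ fixes $xy$, and $I(xy)\supset I(x)\cup I(y)$.
\end{lemma}

\begin{proof}
The triples $(g,h,g')$ with $(g,h)\in R_x$ and $(h,g')\in R_y$ form a
$k$-group. For its $k$-points we have $g(xy)=(xh)y=x(hy)=(xy)g'$. They are
dense in its identity component, which proves the first assertion.

In particular $N(x)\subset N(xy)$. By (P1), we may conjugate $P(x)$ and
$P(xy)$ by one element so that both contain $B$. The inclusion then gives
$G_{I(x)}\subset U_{J(xy)}G_{I(xy)}$. Comparing negative roots, we get
$I(x)\subset I(xy)$. The same argument for $N'(y)\subset N'(xy)$, with the
opposite Borel subgroup, gives $I(y)\subset I(xy)$.
\end{proof}

\section{The obstruction}

\begin{definition}
Let $O$ be a non-empty union of distinguished orbits. For $J\subset\Delta$,
let $J_O$ be the union of the connected components of $J$ that meet $O$. We
call $O$ \emph{admissible} if
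\[
\iota_J=\iota\ \text{ on }J_O\qquad\text{for every rational set $J$.}
\]
For a completion $X$, let $O(X)$ be the union of the distinguished orbits
that meet none of the sets $I(x)$, $x\in X(k)$.
\end{definition}

Note that $O$ is admissible if and only if each of its orbits is. The
opposition involution enters through the product of the two ends
$e_\lambda$ and $e_{-\lambda}$ of a one-parameter subgroup.

\begin{lemma}\label{test}
Let $\lambda$ be dominant and let $x\in X$ be fixed by
$H_{\lambda,-\lambda}$. Then $\iota|_C=\iota_C$ for each component $C$ of
$A(x)$.
\end{lemma}

\begin{proof}
Let $e$ represent the orbit of $x$ as in Lemma \ref{structure}, and let
$n\in N_G(T)$ represent $w_\Delta$. By \eqref{sandwich}, $P(x)=P_J$ and
$Q(x)\supset B$. The parabolic subgroup $n\inv P_J^-n$ is conjugate to
$Q(x)$ and also contains $B$, so it equals $Q(x)$. By \eqref{normalform},
$x=len$ for some $l\in L_J$.

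Every $g\in G_C\subset L_\lambda$ commutes with $x$, that is,
$(l\inv gl)\,e=e\,(ngn\inv)$. By \eqref{stab}, the group
$nG_Cn\inv=G_{\iota(C)}$ lies in $P_J^-$, and
\[
\pi(l\inv gl)=\pi^-(ngn\inv)\qquad(g\in G_C).
\]
The left side runs through the simple factor $\overline G_C$ of
$\overline G_A$. This forces $\iota(C)=C$, and the equation then says that
$n$ acts on $\overline G_C$ by an inner automorphism. So $w_\Delta$ acts on
the roots of $G_C$ as an element of the Weyl group of $C$. That element
sends $C$ to $-C$, hence is $w_C$.
\end{proof}

\begin{theorem}\label{necessity}
Assume that a completion $X$ of $G$ carries a product. Then the diagram of
each isotropic $k$-simple factor of $G$ contains an admissible orbit. If $G$
is $k$-simple and isotropic, then $O(X)$ is non-empty and admissible.
\end{theorem}

\begin{proof}
Let $\Delta_1$ be the diagram of the factor and
$\Delta'=\Delta\setminus\Delta_1$. Let $Z$ be the set of points of $X(k)$
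commuting with $G_{\Delta'}$. By Lemma \ref{monotone}, $Z$ is closed under
the product. Choose $x_0\in Z$ with $I(x_0)$ maximal. Since
$I(xx_0)\supset I(x)\cup I(x_0)$, we have $I(x)\subset I(x_0)$ for all
$x\in Z$.

Some distinguished orbit in $\Delta_1$ is disjoint from $I(x_0)$. Indeed, if
$J(x_0)=\Delta$, then $I(x_0)$ is empty. Otherwise $J(x_0)$ is a proper
rational set containing $\Delta'$, and it omits such an orbit.

We show that any such orbit $O$ is admissible. Let $J$ be rational. Adding
$\Delta'$ to $J$ does not change $J_O$, so we may assume $J\supset\Delta'$.
Choose a dominant $\lambda\in X_*(S)$ with $J(\lambda)=J$. Then
$e_{\lambda}$ and $e_{-\lambda}$ lie in $Z$, and so does
$x=e_\lambda e_{-\lambda}$. By Lemmas \ref{composition} and \ref{monotone},
$x$ is fixed by
\[
H_{\lambda,\lambda}\circ H_{-\lambda,-\lambda}=H_{\lambda,-\lambda}.
\]
Let $C$ be a component of $J$ meeting $O$. It is not contained in $I(x)$, so
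by \eqref{sandwich} it is a component of $A(x)$. By Lemma \ref{test},
$\iota|_C=\iota_C$, as required.

If $G$ is $k$-simple, then $Z=X(k)$, and the orbits just considered are
those of $O(X)$.
\end{proof}

\section{Construction of the canonical completions}

\subsection{Isogenies}
\begin{lemma}\label{isogeny}
Let $G\to G'$ be an isogeny over $k$ and $X'$ a completion of $G'$. It
extends to a finite equivariant morphism $X\to X'$, where $X$ is a
completion of $G$, which maps $X\setminus G$ isomorphically onto
$X'\setminus G'$. If $X'$ is a semigroup completion, so is $X$.
\end{lemma}

\begin{proof}
Let $q:\widetilde X\to X'$ be the normalization of $X'$ in the function
field of $G$. It is a completion of $G$, with $q\inv(G')=G$. Let
$\mathcal I$ be the ideal sheaf of $\widetilde X\setminus G$, and let $X$ be
the relative spectrum of the invariant subalgebra
$\mathcal O_{X'}+q_*\mathcal I$ of $q_*\mathcal O_{\widetilde X}$. Over $G'$
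this is $G$. The boundary of $X$ is the image of that of $\widetilde X$ and
is defined by $q_*\mathcal I$. The quotient by this ideal is the structure
sheaf of $X'\setminus G'$.

A point $x$ lies on the boundary if and only if $N(x)\neq1$, and if and only
if $N'(x)\ne1$. So by Lemma \ref{monotone}, the boundary points of $X'(k)$
form an ideal for any product. Letting $G(k)$ act on this ideal through
$G'(k)$, we obtain a semigroup law on $X(k)$.
\end{proof}

\subsection{The varieties $X_O$}
Until Theorem \ref{universal}, $G$ is adjoint and $k$-simple, and $O$ is a
non-empty union of distinguished orbits. Choose a simple $G$-module $V$,
defined over $k$, whose highest weight $\chi$ satisfies
\[
\langle\chi,\alpha^\vee\rangle>0\iff\alpha\in O\qquad(\alpha\in\Delta).
\]
For instance, let $\chi$ be the sum of the roots of $U_{\Delta\setminus O}$.
The dual of $V$ is then the unique simple submodule of the space of
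anticanonical sections on $G/P_{\Delta\setminus O}$, and so is defined
over $k$.

Let $X_O$ be the closure of $G$ in $\PP(\End\,V)$. The map
$G\to\mathrm{PGL}(V)$ is injective, because $O$ meets every component of
$\Delta$. In positive characteristic it may be inseparable. We then apply
Lemma \ref{isogeny} to get a completion of $G$, which changes neither the
$\kb$-points nor the $k$-points.

For $A\subset\Delta$, let $\widehat A$ consist of $A$ and all vertices
outside $O$ that are orthogonal to $A$. Then $J\subset\widehat{J_O}$ for
every $J$.

\begin{lemma}\label{points}
For dominant $\lambda$, the point $e_\lambda\in X_O$ depends only on
$A=J(\lambda)_O$. Its image $V_\lambda$ is a simple $G_A$-module. We have
$A(e_\lambda)=A$ and $J(e_\lambda)=\widehat A$, and equality holds in
\eqref{stab}. In particular, $A(x)=J(x)_O$ for all $x\in X_O$.
\end{lemma}

\begin{proof}
The space $V_\lambda$ is the sum of the weight spaces for the weights in
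$\chi+\Z J(\lambda)$. This is the simple $L_\lambda$-module of highest
weight $\chi$ (\cite{Ja03}, II.2.11). The components of $J(\lambda)$ acting
non-trivially on it are those meeting $O$. So it is a simple $G_A$-module,
and its set of weights $F$ consists of the weights of $V$ in $\chi+\Z A$.

If $\alpha\notin A$, then $s_\alpha F=F$ holds only if $s_\alpha$ fixes $F$
pointwise, since differences of weights in $F$ lie in $\Z A$. These
differences span the same space as $A$. So the condition is that $\alpha$ be
orthogonal to $\chi$ and to $A$. The proof of Lemma \ref{structure} now
gives $J(e_\lambda)=\widehat A$ and $A(e_\lambda)=A$. Finally, $\ker\pi$
acts on $V_\lambda$ by scalars, by Schur's lemma. This gives equality in
\eqref{stab}.
\end{proof}

\subsection{Fixed points of correspondences}
\begin{lemma}\label{unique}
A parabolic correspondence has at most one fixed point in $X_O$.
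\end{lemma}

\begin{proof}
It suffices to treat $H_{\lambda,\mu}$ with $\lambda$ dominant. If $x$ is a
fixed point, then \eqref{sandwich} and the equality $A(x)=J(x)_O$ give
$A(x)=J(\lambda)_O$. Call this set $A$. It determines the orbit of $x$ and
the set $J=J(x)$. Moreover $P(x)=P_J$, and $Q(x)$ is the unique conjugate of
$P_J^-$ containing $P_{-\mu}$. By \eqref{normalform}, any other fixed point
has the form $cx$ with $c\in L_J$.

The elements fixing $x$ on the left form the group $\ker\pi$. Every
$g\in L_\lambda$ commutes with $x$ and with $cx$, so $gcx=cgx$. Hence
$\pi(c)$ commutes with $\pi(L_\lambda)=\overline G_A$. This group has
trivial center, so $\pi(c)=1$ and $cx=x$.
\end{proof}

For any $\lambda\in X_*(T)$, let $D_\lambda$ be the product of the simple
factors of $L_\lambda$ acting non-trivially on $V_\lambda$. The next lemma
is where admissibility is used.

\begin{lemma}\label{fixed}
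Let $O$ be admissible, and let $\lambda,\mu\in X_*(S)$ satisfy
$L_\lambda=L_\mu$. Then $D_\lambda=D_\mu$ and $J(\lambda)_O=J(\mu)_O$. There
is $n\in N_G(T)$ such that
\[
e_\lambda n=ne_\mu ,
\]
and such that this point is fixed by $H_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
Put $L=L_\lambda$, and choose a Borel subgroup $B_L\supset T$ of $L$, with
simple roots $\Delta_L$. Let $v_\lambda$ be the element of the Weyl group
taking $B_LU_\lambda$ to $B$. It makes $\lambda$ dominant and maps
$\Delta_L$ onto $J(\lambda)$. The simple roots of $D_\lambda$ form the set
$\Theta_\lambda=v_\lambda\inv(J(\lambda)_O)$. We claim that
\begin{equation}\label{types}
\Theta_\lambda=\Theta_\mu,\quad\text{and}\quad
v_\lambda=v_\mu\ \text{ on this set.}
\end{equation}

The roots outside $L$ define a hyperplane arrangement in the real
cocharacter space of the split center of $L$. Both $\lambda$ and $\mu$ lie
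in chambers, and only their chambers matter. Any two chambers are joined by
a gallery, so we may assume them adjacent. Choose $\nu\in X_*(S)$ in the
interior of their common facet. Then $P_\nu$ contains $P_\lambda$ and
$P_\mu$, and these meet $L_\nu$ in opposite parabolic subgroups. The sets
$J=J(\lambda)\subset J'=J(\nu)$ are rational.

Transporting everything by $v_\lambda$, we may assume $v_\lambda=1$ and
$\Delta_L=J$. The positive system of $B_LU_\mu$ is obtained from that of $B$
by changing the signs of the roots of $L_{J'}$ outside $L_J$. Thus
$v_\mu=w_{J'}w_J$, which acts on $J$ as $\iota_{J'}\iota_J$. Now $\iota_J$
preserves $J_O$, and $J_O\subset J'_O$. By admissibility, $v_\mu$ acts on
$J_O$ as $\iota^2=1$. So each component of $\Theta_\lambda=J_O$ is a
component of $J(\mu)$ meeting $O$, and $\Theta_\lambda\subset\Theta_\mu$. By
symmetry the two sets are equal. This proves \eqref{types} and the first
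assertion.

Put $D=D_\lambda$. The element $v_\lambda\inv v_\mu$ fixes the simple roots
of $D$. After multiplication by an element of $T$, a representative $n$ of
it centralizes the simple root subgroups of $D$, and hence $D$. By Lemma
\ref{points}, $e_{v_\lambda\lambda}=e_{v_\mu\mu}$, which says that
$e_\lambda n=ne_\mu$. Call this point $z$.

The first expression shows that $U_\lambda$ fixes $z$ on the left, and the
second that $U_{-\mu}$ fixes it on the right. We have $L=D\cdot Z_L(D)$.
The group $D$ commutes with $e_\lambda$ and with $n$. The group $Z_L(D)$
acts by scalars on the simple $D$-modules $V_\lambda$ and $V_\mu$, so it
fixes $z$ on both sides. Hence $L$ commutes with $z$.
\end{proof}

\subsection{The semigroup law}
\begin{theorem}\label{existence}
Let $O$ be admissible.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item For $x,y\in X_O(k)$, the group $R_x\circ R_y$ has exactly one fixed
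point $xy$ in $X_O$, and this point is rational.
\item The map $(x,y)\mapsto xy$ is associative, and it is the only product
on $X_O$. For $\lambda,\nu\in X_*(S)$ and large $m$,
\begin{equation}\label{torusproduct}
e_\lambda e_\nu\in e_{m\lambda+\nu}\,N_G(T).
\end{equation}
\item Inversion extends to an involution $*$ of $X_O(k)$ with
$(xy)^*=y^*x^*$ and $xx^*x=x$. Hence $(xyz)=xy^*z$ makes $X_O(k)$ a
semitorsor in the sense of \cite{BK10}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Uniqueness follows from Lemmas \ref{composition} and \ref{unique}. As
$R_x\circ R_y$ is Galois-stable, a unique fixed point is rational. It
remains to find one over $\kb$.

Replacing $(x,y)$ by $(xg\inv,gy)$ does not change $R_x\circ R_y$. By (P2)
we may therefore assume $Q(x)=P_{-\lambda}$ and $P(y)=P_\nu$, with
$\lambda,\nu\in X_*(S)$. Then $J(\lambda)=J(x)$. By Lemma \ref{points},
$e_\lambda$ lies in the orbit of $x$ and $Q(e_\lambda)=Q(x)$. It follows
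that $x\in Ge_\lambda$, and similarly $y\in e_\nu G$. The outer factors only
conjugate the composite, so we may assume $x=e_\lambda$ and $y=e_\nu$.

Let $M$ be the group fixing $x$ on the left and $M'$ the group fixing $y$ on
the right. Since $H_{\lambda,\lambda}$ projects onto $Q(x)$, we have
$R_x=(M\times1)H_{\lambda,\lambda}$. Likewise
$R_y=(1\times M')H_{\nu,\nu}$. By \eqref{janus},
\[
R_x\circ R_y=(M\times M')\,H_{m\lambda+\nu,\,m\nu+\lambda}.
\]
By Lemma \ref{fixed}, the last factor fixes a point
\[
z=e_{m\lambda+\nu}\,n=n\,e_{m\nu+\lambda}.
\]
For large $m$, a weight maximizing $m\lambda+\nu$ also maximizes $\lambda$.
So the first expression shows that the image of $z$ lies in that of $x$. In
the same way, the second shows that the kernel of $z$ contains that of $y$.
Now $M$ acts by scalars on the image of $x$, and $M'$ acts by scalars on
$V/\ker y$. Hence $M\times M'$ fixes $z$.

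(ii) For $g\in G(k)$, the point $gy$ given by the action is fixed by
$R_g\circ R_y$, and similarly on the right. So our map extends the actions.
Both $(xy)z$ and $x(yz)$ are fixed by $R_x\circ R_y\circ R_z$. This group
contains a parabolic correspondence, so the two points are equal. For any
product on $X_O$, the point $xy$ is fixed by $(R_x\circ R_y)^0$, which also
contains a parabolic correspondence. So there is no other product. Finally,
$e_\lambda e_\nu$ is fixed by $H_{m\lambda+\nu,m\nu+\lambda}$, so
\eqref{torusproduct} follows from Lemmas \ref{unique} and \ref{fixed}.

(iii) As in (i), write $x=ge_\lambda h$ with $g,h\in G$,
$\lambda\in X_*(S)$ and $J(\lambda)=J(x)$. By Lemma \ref{fixed},
$J(-\lambda)\subset J(e_{-\lambda})=J(e_\lambda)=J(\lambda)$. The outer sets
have the same cardinality, so all four are equal. Also
$D_{-\lambda}=D_\lambda$. By Lemma \ref{points}, $R_{e_{-\lambda}}$ is then
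the transpose of the relation $R_{e_\lambda}$. So
$x^*=h\inv e_{-\lambda}g\inv$ has as stabilizer the transpose $R_x^t$. It is
the only fixed point of $R_x^t$, hence well defined and rational, and
$x^{**}=x$. Both $(xy)^*$ and $y^*x^*$ are fixed by $R_y^t\circ R_x^t$. Both
$xx^*x$ and $x$ are fixed by $R_x\subset R_x\circ R_x^t\circ R_x$. Lemma
\ref{unique} gives the two identities. The semitorsor law
$(xy(zuv))=(x(uzy)v)=((xyz)uv)$ follows.
\end{proof}

\subsection{The universal property}
\begin{theorem}\label{universal}
Let $G$ be $k$-simple and isotropic, not necessarily adjoint, and let $X$ be
a completion with a product. Put $O=O(X)$, and let $X_O$ be the completion
of the adjoint group $G_{\rm ad}$ constructed above. For $x\in X(k)$, the
group $R_x$ has a unique fixed point $f(x)$ in $X_O$. The map
\[
f:X(k)\to X_O(k)
\]
is a homomorphism extending $G(k)\to G_{\rm ad}(k)$. If $X$ is normal, $f$
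is induced by a morphism defined on an open set containing $X(k)$.
\end{theorem}

\begin{proof}
The set $O$ is admissible by Theorem \ref{necessity}. Write
$x=ge_\lambda h$ with $\lambda$ dominant, put $J=J(x)$, and let
$e'_\lambda$ be the limit of $\lambda$ in $X_O$. Since $O$ does not meet
$I(x)$, we have
\[
J_O\subset A(x)\subset J(\lambda)\subset J,
\]
and hence $J(\lambda)_O=J_O$. By Lemma \ref{points},
$P(e'_\lambda)\supset P_J$, $Q(e'_\lambda)\supset P_J^-$, and
$A(e'_\lambda)$ is a union of components of $A(x)$. As \eqref{stab} is an
equality for $e'_\lambda$, the group $R_{e_\lambda}$ fixes $e'_\lambda$. So
$f(x)=ge'_\lambda h$ is fixed by $R_x$. By Lemma \ref{unique} it is the only
such point, and is therefore rational.

The group $(R_x\circ R_y)^0$ fixes $f(xy)$ by Lemma \ref{monotone}, and
$f(x)f(y)$ by Theorem \ref{existence}. So these points coincide.

The closure $\Gamma$ of $G$ in $X\times X_O$ is a completion of $G$. Its
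points therefore have the form $(ge_\lambda h,ge'_\lambda h)$. By the first
paragraph, its fiber over $x\in X(k)$ is the single point $(x,f(x))$. If $X$
is normal, Zariski's main theorem shows that the proper birational map
$\Gamma\to X$ is an isomorphism over a neighborhood of $x$.
\end{proof}

\section{The classification}

\begin{theorem}\label{criterion}
For a connected semisimple $k$-group $G$, the following are equivalent.
\begin{enumerate}
\item Some completion of $G$ carries a product.
\item $G$ has a projective semigroup completion.
\item The diagram of each isotropic $k$-simple factor of $G$ contains an
admissible orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{necessity}.
Assume (3). Complete each isotropic factor of $G_{\rm ad}$ by Theorem
\ref{existence}. Complete each anisotropic factor by its closure in
$\PP(\End(V\oplus k))$, for a faithful $k$-module $V$. This adds no rational
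point $x$, since $P(x)$ would be a proper parabolic $k$-subgroup. Take the
direct product of these completions and apply Lemma \ref{isogeny}.
\end{proof}

A $k$-simple adjoint group is the Weil restriction of an absolutely simple
group over a finite extension, and their admissible orbits correspond. So
the following theorem completes the classification.

\begin{theorem}\label{classification}
An isotropic absolutely simple $k$-group has a semigroup completion if and
only if
\begin{enumerate}
\item its relative root system is of type $A_1$, $B_r$, $C_r$, $BC_r$ or
$G_2$, and
\item it is not centrally isogenous to $\SO(q)$ for a non-degenerate
quadratic form $q$ of even dimension and Witt index at least $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have to decide when an admissible orbit exists. Let $O$ be one, and let
$a$ be the corresponding relative simple root. For rational $J$, the
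involution $\iota_J$ permutes the distinguished orbits in $J$ as does the
opposition involution of the relative root system of $L_J$. Indeed, both
describe the passage to opposite parabolic $k$-subgroups of $L_J$. Taking
$J=\Delta_0\cup O$, we get $\iota(O)=\iota_J(O)=O$.

Suppose that $a$ is joined by a simple bond to a relative simple root with
orbit $O'$. For $J=\Delta_0\cup O\cup O'$, the relative root system of $L_J$
is $A_2$, so $\iota_J(O)=O'\ne\iota(O)$. This contradicts admissibility.
Thus \emph{no simple bond ends at $a$}. This proves (1). It also shows that
in relative rank $r\ge3$, the root $a$ is the end vertex at the double bond.

Now let $G$ be isogenous to $\SO(q)$, with $\dim q=2n$ and Witt index
$r\geq 3$. If $r=n$, then (1) fails. Otherwise $n\ge4$, the relative type is
$B_r$, and $\{\alpha_1\}$ is a distinguished orbit different from $O$. The
rational set $J=\Delta\setminus\{\alpha_1\}$ is connected of type $D_{n-1}$.
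Exactly one of $\iota$ and $\iota_J$ exchanges $\alpha_{n-1}$ and
$\alpha_n$, so $O$ is not admissible. This proves (2).

Conversely, assume (1) and (2). In relative rank one, the only rational sets
are $\Delta_0$ and $\Delta$, so the distinguished orbit is admissible. For
rank $r\ge2$ we go through the indices in \cite{Ti66}, Table II. Condition
(1) excludes inner type $A$. The other classical indices are as follows.

\smallskip
\emph{Type ${}^2A_n$.} Let $O$ be the innermost distinguished orbit. A
non-empty $J_O$ is a segment symmetric about the middle of the diagram, and
both involutions reverse it.

\emph{Types $B_n$ and $C_n$.} Let $O$ be the last distinguished vertex. A
non-empty $J_O$ is a terminal segment, of type $B$, $C$ or $A_1$. Both
involutions are trivial.

\emph{Types ${}^1D^{(d)}_{n,r}$ and ${}^2D^{(d)}_{n,r}$ with $d\ge2$.} Here
$d$ is a power of $2$. Let $O$ be the last distinguished orbit. The others
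are the vertices $\alpha_{id}$ with $1\le i<r$. So a non-empty $J_O$ is a
terminal diagram $D_{n-id}$ with $0\le i<r$ and $n-id\geq 3$, or a single
vertex of the fork, the latter only if $n$ is even. As $n-id$ and $n$ have
the same parity, the involutions agree.

\emph{Types ${}^1D^{(1)}_{n,r}$ and ${}^2D^{(1)}_{n,r}$, $n\ge4$.} These
belong to quadratic forms, so $r=2$ by (2). Take $O=\{\alpha_1\}$. Then
$J_O$ is $\emptyset$, $\{\alpha_1\}$ or $\Delta$, and $\iota$ fixes
$\alpha_1$.

\smallskip
The exceptional indices of rank at least two satisfying (1) are listed
below, each with a choice of $O$. The last column gives the possible
diagrams $J_O$ other than $\emptyset$ and $\Delta$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
index & relative type & distinguished orbits & $O$ & $J_O$\\ \hline
split $G_2$ & $G_2$ & $\{1\},\{2\}$ & $\{1\}$ & $A_1$\\
${}^3D^2_{4,2}$, ${}^6D^2_{4,2}$ & $G_2$ & $\{2\},\{1,3,4\}$ & $\{2\}$ & $A_1$\\
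${}^1E^{16}_{6,2}$, ${}^2E^{16''}_{6,2}$ & $G_2$ & $\{2\},\{4\}$ & $\{2\}$ & $A_1$\\
${}^2E^{16'}_{6,2}$ & $BC_2$ & $\{2\},\{1,6\}$ & $\{1,6\}$ & $A_5$\\
$E^{31}_{7,2}$ & $BC_2$ & $\{1\},\{6\}$ & $\{6\}$ & $D_6$\\
$E^{28}_{7,3}$ & $C_3$ & $\{1\},\{6\},\{7\}$ & $\{7\}$ & $D_6$, $A_1$\\
$E^{66}_{8,2}$ & $BC_2$ & $\{1\},\{8\}$ & $\{1\}$ & $E_7$\\
$E^{78}_{8,2}$ & $G_2$ & $\{7\},\{8\}$ & $\{8\}$ & $A_1$
\end{tabular}
\end{center}
In type $E_6$, the involution $\iota$ fixes $\alpha_2$ and reverses the
subdiagram $A_5$. In the other rows both involutions are trivial. So $O$ is
admissible in every case.
\end{proof}

\begin{corollary}
The wonderful compactification of a complex simple adjoint group carries a
product if and only if the group is of type $A_1$, $B_2$ or $G_2$. The
product is then unique and associative.
\end{corollary}

\begin{proof}
The wonderful compactification is $X_\Delta$ (\cite{DP83}), and
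$O(X_\Delta)=\Delta$ by Lemma \ref{points}. By Theorems \ref{necessity} and
\ref{existence}, it carries a product exactly when $\Delta$ is admissible.
This excludes diagrams with a simple bond. In the three remaining types all
the $\iota_J$ are trivial.
\end{proof}

\section{Disconnected groups}

\begin{theorem}\label{disconnected}
Let $k$ be algebraically closed and $\Delta$ a connected Dynkin diagram. The
following are equivalent.
\begin{enumerate}
\item Some linear algebraic group $G$, with $G^0$ simple of type $\Delta$,
has a completion carrying a product.
\item Some such group has a projective semigroup completion.
\item $\Delta$ is of type $A_1$, $A_2$, $A_3$, $B_n$, $C_n$, $D_n$ or $G_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (2). By Theorem \ref{classification}, only $A_2$ and $D_n$
with $n\ge3$ need attention; here $D_3=A_3$. Let $G'$ be adjoint of type
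$G_2$, resp.\ $B_n$, with a canonical semigroup completion $X_O$. Let
$G\subset G'$ be generated by $N=N_{G'}(T)$ and the long root subgroups.
Then $G^0$ has type $A_2$, resp.\ $D_n$. By Lemma \ref{structure} for $G^0$,
the closure $X$ of $G$ in $X_O$ is the union of the sets $Ge_\lambda G$.

It suffices to show that $e_\lambda ge_\nu\in X$ for $g\in G$. Write
$g=pwp'$ with $p\in P_{-\lambda}\cap G^0$, $w\in N$ and
$p'\in P_\nu\cap G^0$. The Levi components $l,l'$ of $p,p'$ lie in $G^0$,
and $e_\lambda ge_\nu=l\,e_\lambda e_{w\nu}\,wl'$. This lies in $X$ by
\eqref{torusproduct}, since $N\subset G$.

The implication (2) $\Rightarrow$ (1) is trivial.

(1) $\Rightarrow$ (3). Let $X$ be the completion, and take stabilizers in
$G^0\times G^0$. Each $x\in X$ is $x^0\gamma$, with $x^0$ in the closure of
$G^0$ and $\gamma\in G$. So $P(x)$, $N(x)$ and the sets $J(x),A(x),I(x)$ are
those of $x^0$. The groups $Q(x)$ and $N'(x)$ are conjugated by $\gamma$.
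They define a set $I'(x)$, which is the image of $I(x)$ under an
automorphism of $\Delta$. The proof of Lemma \ref{monotone} gives
\[
I(xy)\supset I(x),\qquad I'(xy)\supset I'(y).
\]
Choose $y$ with $I'(y)$ maximal, and let $\Omega$ be the
$\Aut(\Delta)$-orbit of a vertex outside $I'(y)$. For every $x$ we have
$I'(xy)=I'(y)$, so $I(xy)$ omits a vertex of $\Omega$. Hence
\begin{equation}\label{omega}
\Omega\not\subset I(x)\qquad\text{for all }x\in X.
\end{equation}

Let $\beta\in\Delta\setminus\Omega$. Take $\lambda$ dominant with
$J(\lambda)=\Delta\setminus\{\beta\}$, and put $x=e_\lambda e_{-\lambda}$.
This point is fixed by $H_{\lambda,-\lambda}$. So it lies on the boundary,
and $P(x)=Q(x)=P_\lambda$. Write $x=x^0\gamma$, and choose
$n\in G^0\gamma$ normalizing $T$ and taking $B$ to the opposite Borel
subgroup. It acts on the roots as $-\delta$, with $\delta\in\Aut(\Delta)$.
The proof of Lemma \ref{test} applies with this $n$, and with $\delta$ in
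place of $\iota$. It gives $Q(x)=n\inv P_{-\lambda}n$, so that
$\delta(\beta)=\beta$, and $\delta|_C=\iota_C$ for each component $C$ of
$A(x)$. With \eqref{omega}, we conclude:
\begin{quote}
$(*)$ \ The opposition involution of each component of $A(x)$ extends to an
automorphism of $\Delta$ fixing $\beta$. These are components of
$\Delta\setminus\{\beta\}$, and at least one of them meets $\Omega$.
\end{quote}
In the following cases the indicated vertex $\beta$ contradicts $(*)$.
\begin{center}
\begin{tabular}{llll}
$\Delta$ & $\Omega$ & $\beta$ & components meeting $\Omega$\\ \hline
$F_4$ & $\{1\}$ or $\{2\}$ & $3$ & $A_2$\\
$F_4$ & $\{3\}$ or $\{4\}$ & $2$ & $A_2$\\
$E_6$ & $\{2\}$ or $\{4\}$ & $1$ & $D_5$\\
$E_6$ & $\{1,6\}$ or $\{3,5\}$ & $4$ & $A_2$, $A_2$\\
$E_r$, $r=7,8$ & not $\{2\}$ & $2$ & $A_{r-1}$\\
$E_r$, $r=7,8$ & $\{2\}$ & $3$ & $A_{r-2}$\\
$A_r$, $r\ge4$ & not $\{1,r\}$ & $1$ & $A_{r-1}$
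\end{tabular}
\end{center}

There remains $A_r$, $r\ge4$, with $\Omega=\{\alpha_1,\alpha_r\}$. Take
$\beta=\alpha_2$. By $(*)$, $I(x)$ contains $\alpha_3,\dots,\alpha_r$. The
groups $G_{\{\alpha_1\}}$ and $G_{\{\alpha_3\}}$ are conjugate in $G^0$, so
some left translate $z$ of $x$ is fixed on the left by $G_{\{\alpha_1\}}$.
This group commutes with $x$, and hence fixes $xz$ on the left. So does
$N(x)$. Thus $N(xz)$ contains $U_\lambda G_{\Delta\setminus\{\beta\}}$, and
$I(xz)\supset\Delta\setminus\{\beta\}\supset\Omega$. This contradicts
\eqref{omega}.
\end{proof}

\section{Examples and comments}

\subsection{The Lagrangian semigroup}
Let $G=\Sp(W)$ over $\C$, with $\dim W=2n\ge6$. The only admissible set is
$O=\{\alpha_n\}$. A Lagrangian relation $x$ in $W$ consists of two isotropic
subspaces $a,b$ and an isometry $\varphi:b^\perp/b\to a^\perp/a$. The groups
$P(x)$ and $Q(x)$ are the stabilizers of $a$ and $b$. The point $f(x)$
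records these and the isomorphism of adjoint groups induced by $\varphi$,
that is, $\varphi$ up to sign. So $X_O(\C)$ is the semigroup of
\cite{BK10} with $\varphi$ and $-\varphi$ identified. By Theorem
\ref{universal}, every semigroup completion of $G$ maps to it. The map is
onto, by the formula $f(ge_\lambda h)=ge'_\lambda h$.

\subsection{The group $G_2$}
Let $k=\C$, let $O$ be the short simple root and $V=\C^7$. Up to a bijective
morphism, $X_O$ is the smooth Fano variety of dimension $14$ found by Ruzzi
\cite{Ru10} and called the double Cayley Grassmannian by Manivel
\cite{Ma20}. Its boundary can be described in the generalized hexagon of
$G_2$. It consists of the triples $(a,\varphi,b)$, where either $a,b$ are
lines and $\varphi:b\to a$ is a projective isomorphism, or $a,b$ are points
and $\varphi$ sends $b$ to $a$. The product is
\[
(a,\varphi,b)\,(c,\psi,d)=(a,\ \varphi\circ\mathrm{pr}\circ\psi,\ d)
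\]
if $b$ and $c$ are equal or opposite lines, with $\mathrm{pr}:c\to b$ the
nearest point map. Otherwise it is the pair of points
$(\varphi(p),\psi\inv(q))$, where $p$ is the point of $b$ nearest to $c$ and
$q$ is the point of $c$ nearest to $b$. Indeed, this rule is compatible with
the action of $G_2$, so it is the unique product of Theorem
\ref{existence}, and in particular it is associative.

\subsection{Continuity}
The question of joint continuity was left aside in \cite{BK10}. For
$X_O(\C)$ it has a simple answer: \emph{the product is continuous at $(x,y)$
if and only if the product of the operators $x$ and $y$ is not zero.}

If the operator product is not zero, it lies in $X_O$ and is fixed by
$R_x\circ R_y$. So it equals $xy$, and the same holds for nearby pairs.
Suppose that it is zero. As in the proof of Theorem \ref{existence}, we may
assume $x=e_\lambda$ and $y=e_\nu$, and then $V_\lambda\cap V_\nu=0$. The
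curves $(\lambda(t^m),\nu(t))$ and $(\lambda(t),\nu(t^m))$ both tend to
$(x,y)$. Their products tend to $e_{m\lambda+\nu}$ and $e_{\lambda+m\nu}$.
For large $m$ these points differ, since their images lie in $V_\lambda$ and
$V_\nu$. Thus the locus of discontinuity is the analog of the locus where
Neretin's modified composition \cite{Ne96} takes its null value.

\subsection{Homotopes}
Our results concern semisimple groups. The degenerate homotopes of
\cite{BK10} have a unipotent radical, and Lemma \ref{structure} does not
apply to them. We do not know whether the exceptional semigroups
constructed here have analogous contractions.

\end{document}
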